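\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{{\rm d}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
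\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{Stochastic compressible Euler equations\\ below the Lipschitz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barotropic Euler system with nonlinear multiplicative noise is shown to have a
unique maximal strong pathwise solution for data in $W^{s,2}(\R^n)$ with H\"older
continuous vorticity, for every real $s>s_n$. Here $s_1=\frac32$,
$s_2=\frac{\sqrt{13}}2$, and $s_n=\frac n2+\frac{\sqrt{57}-5}4$ for $n\ge3$.
For $n\ge2$ such data need not be Lipschitz continuous. The solution can break down
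only through the velocity. A non-existence result shows that $s_n$ cannot be
lowered in the physical dimensions $n\le3$.
\end{abstract}

\section{Introduction}

This paper deals with the barotropic Euler system on $\R^n$ under a random force,
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{P1}\\
\D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+a\nabla\vr^\gamma\big]\dt
&=\mathbb G(\vr,\vr\vu)\,\D W.\label{P2}
\end{align}
The unknowns are the density $\vr$ and the velocity $\vu$. The constants $\gamma>1$
and $a>0$ are fixed, $W$ is a cylindrical Wiener process, and $\mathbb G$ is a
nonlinear superposition operator. With a constant $\overline\vr>0$ and random initial
data we prescribe
\begin{equation}\label{P3}
(\vr,\vu)\to(\overline\vr,0)\ \text{ as }|x|\to\infty,\qquad
(\vr,\vu)(0)=(\vr_0,\vu_0).
\end{equation}

Breit and Mensah \cite[Theorem 2.4]{BM} obtained a unique \emph{maximal strong
pathwise solution} for data in $W^{s,2}$ with an integer $s>\frac n2+2$. Our main
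result, Theorem \ref{thm:main}, gives such a solution for every real $s>s_n$, where
\begin{equation}\label{sn}
s_1=\frac32,\qquad s_2=\frac{\sqrt{13}}2=1.802\ldots,\qquad
s_n=\frac n2+\frac{\sqrt{57}-5}4=\frac n2+0.637\ldots\quad(n\ge3),
\end{equation}
provided that $\curl\vu_0$ is H\"older continuous with some positive exponent. This
proviso is automatic for $s>\frac n2+1$. For smaller $s$ some condition on the
vorticity is necessary, see Remark \ref{rem:curl}. In three dimensions the
requirement $s\ge4$ thus becomes $s>2.137\ldots$.

The proof in \cite{BM} builds on Kim's theory of stochastic symmetric hyperbolic
systems \cite{Kim}. Karlsen, Tang and Wang \cite{KTW} have recently constructed
classical solutions for general pressure laws and for pseudo-differential and jump
noise, which we do not consider. As far as we know, all earlier constructions of
strong solutions to \eqref{P1}--\eqref{P2} with noise use spaces embedded in
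$W^{1,\infty}$, like the deterministic theory for $s>\frac n2+1$ in \cite{Majda}.

Without noise one can go lower by means of Strichartz estimates. For quasilinear wave
equations this is due to Bahouri and Chemin \cite{BC}, Tataru \cite{Tat}, and Smith
and Tataru \cite{ST}. For three-dimensional Euler flow with vorticity, the range $s>2$
was reached by Wang \cite{Wang} and by Disconzi, Luo, Mazzone and Speck \cite{DLMS}.
Andersson and Zhang \cite{AZ} reduced the accompanying hypothesis to vorticity in
$W^{2,2}$. In two dimensions Zhang \cite{Zhang} treats $s>\frac74$ with specific
vorticity in $W^{3/2,2}$ and its gradient in $L^8$. These results allow smaller $s$ than
\eqref{sn}, but the vorticity must be much smoother than $\nabla\vu$. One cannot expect
this to persist under \eqref{P2}, because the curl of the noise coefficient contains
$\nabla\vr$ and $\nabla\vu$. Moreover, the coefficients of the acoustic operator are now
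only as regular in time as a Brownian path. We are not aware of an earlier source for
Theorem \ref{thm:main} even when $\mathbb G=0$.

H\"older continuity of the vorticity does persist. A Strichartz estimate places the
gradient of the sound waves in $L^2_tC^\delta_x$, and square integrability in time is
what the It\^o integral requires. To prove the Strichartz estimate we use the wave
packets of Smith \cite{Smith} and count their overlaps, as in \cite{ST}. Time is cut
into short intervals as in \cite{BC,Tat}, but here the partition depends on the ray.
It is determined by the transversal roughness of the coefficients along that ray;
conditions along rays go back to Marzuola, Metcalfe and Tataru \cite{MMT}. We bound the
roughness, averaged against the energy of the wave, by an interaction Morawetz
inequality. That device comes from \cite{CKSTT,PV} and was used for quasilinear
Schr\"odinger flows in \cite{IT}. No time derivative of the coefficients and no Duhamel
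formula is needed, so all stochastic integrands are adapted.

Our second result, Theorem \ref{thm:sharp}, shows that \eqref{sn} is optimal for
$n\le3$, for every noise admitted in \cite{BM}. There is a datum with H\"older
continuous vorticity which lies in $W^{s,2}$ for all $s<s_n$ and has no strong solution
on any time interval. For $n=2,3$ it consists of sound waves trapped in thin shear
layers. This realizes within the Euler system the wave guides that Smith and Sogge
\cite{SS} and Smith and Tataru \cite{ST2} built for linear equations. We do not settle
the endpoint $s=s_n$ or the optimal exponent for $n\ge4$, and we do not discuss the
inviscid limit studied in \cite{BM}.

\section{Preliminaries and main result}

A time horizon $T\ge1$ is fixed throughout.

\subsection{Analytic framework}

The norms of $L^p(\R^n)$ and $W^{s,p}(\R^n)$ are written $\|\cdot\|_p$ and
$\|\cdot\|_{s,p}$. The space $C^\alpha$ consists of bounded, uniformly H\"older
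continuous functions, and $\curl\vu=\nabla\vu-\nabla\vu^t$. We put $D=-i\nabla$ and
$\hat\xi=\xi/|\xi|$, and denote by $\Pi_\om$ the orthogonal projection onto $\om^\perp$.

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$
for $|\xi|\ge2$. Let $P_{\le\la}=\chi(D/\la)$, $P_1=P_{\le1}$, and
$P_\la=P_{\le\la}-P_{\le\la/2}$ for $\la=2,4,\dots$. We write $f_\la=P_\la f$ and
\[
\|f\|_{B^\kappa_p}^2=\sum_\la\la^{2\kappa}\|f_\la\|_p^2,
\]
so that $B_2^\kappa=W^{\kappa,2}$. Besides Bernstein's inequalities we use three
standard facts.

\begin{enumerate}
\item Let $Q$ be smooth and homogeneous of degree zero and $\la\ge2$, or let $Q=1$ and
$\la\ge1$. Then
\begin{equation}\label{comm}
\|[Q(D)P_\la,f]\nabla g\|_p\lesssim\sum_{\mu\ge\la/16}
\big(\|\nabla f\|_\infty\|g_\mu\|_p+\|\nabla g\|_\infty\|f_\mu\|_p\big).
\end{equation}
Indeed, the commutator with $P_{\le\la/8}f$ involves only the $g_\mu$ with
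$\mu\sim\la$ and is estimated by its kernel. For the rest of $f$ the two terms are
estimated separately.

\item Let $F\in C^m(\R^n\times\R^{n+1})$ satisfy $|\nabla^jF|\le1$ and
$|\nabla_x^jF(x,U)|\le\varsigma(x)+|U|$ for $0\le j\le m$, where
$\varsigma\in L^2\cap L^\infty$. Then
\begin{equation}\label{moser}
\|F(\cdot,U)\|_{B^\kappa_p}\le C(\|U\|_\infty)\big(1+\|U\|_{B_p^\kappa}\big)
\end{equation}
for $2\le p<\infty$, $0<\kappa<m$, and for $p=2$, $\kappa=m$. The bound in $W^{m,p}$
follows from the Gagliardo--Nirenberg inequality. Applied to $P_{\le\la}U$ it gives
$\|P_\la F(\cdot,U)\|_p\lesssim\|U-P_{\le\la}U\|_p+\la^{-m}(1+\|P_{\le\la}U\|_{m,p})$,
which implies the other cases.

\item A symbol $\fm(\xi)$ with values in a Hilbert space is called \emph{adapted} to a
box with sides $d=(d_1,\dots,d_n)$ if
$|\partial^{\mathbf j}\fm|\le C_{\mathbf j}d^{\mathbf j}$ for all multi-indices
$\mathbf j$, in coordinates parallel to the sides. Dilate the box by $\la^\ep$ and tile
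$\R^n$ by its translates $Q_k$, $k\in\mathbb Z^n$. Then, for every $K$,
\begin{equation}\label{local}
\|1_{Q_k}\fm(D)1_{Q_{k'}}\|_{L^2\to L^2}\le C_K(\la^\ep|k-k'|)^{-K}
\quad\text{unless $Q_k$ and $Q_{k'}$ touch.}
\end{equation}
To see this, rescale to the unit cube. Removing the part $|z|\lesssim\rho$ of the
kernel by a smooth cut-off leaves a symbol of size $O(\rho^{-K})$. Subtracting a
constant from $f$ near each tile, we deduce
\begin{equation}\label{comm2}
\|[\fm(D),f]\|_{L^2\to L^2}\lesssim\la^\ep|d|\,\|\nabla f\|_\infty .
\end{equation}
\end{enumerate}

\subsection{Stochastic framework}

Let $(\Omega,\mathfrak F,(\mathfrak F_t),\p)$ be a stochastic basis whose filtration is
complete and right-continuous, and let $W=(W_k)_{k\ge1}$ be independent
$(\mathfrak F_t)$-Brownian motions. The force in \eqref{P2} is
$\sum_k\mathbf G_k(x,\vr,\vr\vu)\,\D W_k$, where
$\mathbf G_k\in C^m(\R^n\times(0,\infty)\times\R^n;\R^n)$. We assume that for each
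compact $\mathcal K\subset(0,\infty)\times\R^n$ there are $(\alpha_k)\in\ell^2$ and
$\varsigma\in L^2\cap L^\infty(\R^n)$ such that, on $\R^n\times\mathcal K$,
\begin{equation}\label{G}
|\nabla^j\mathbf G_k|\le\alpha_k,\qquad
|\nabla_x^j\mathbf G_k(x,\vr,\mathbf q)|\le
\alpha_k\big(\varsigma(x)+|\vr-\overline\vr|+|\mathbf q|\big),\qquad0\le j\le m.
\end{equation}
No growth condition is imposed. The coefficients of \cite{BM}, which have bounded
derivatives and a common compact support in $x$, satisfy \eqref{G} with $m=s$.

\begin{Lemma}\label{lem:gron}
Let $Y,Z,\kappa\ge0$ be progressively measurable, with $Y$ continuous. Suppose that, up
to a stopping time $\fs\le T$,
\[
\D Y\le(\kappa Y+Z)\dt+\D\cM,\qquad\D\langle\cM\rangle\le C\,Y(Y+Z)\dt,\qquad
\int_0^\fs\kappa\dt\le K,
\]
with a continuous local martingale $\cM$ and a constant $K$. Then for $q\ge1$
\[
\E\sup_{t\le\fs}Y^q\lesssim e^{qK}\,\E\Big(Y(0)+\int_0^\fs Z\dt\Big)^q.
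\]
\end{Lemma}

\begin{proof}
Multiplication by $\exp(-\int_0^t\kappa)$ reduces the claim to $\kappa=0$. After
localization, the Burkholder--Davis--Gundy inequality bounds the contribution of $\cM$
by $\frac12\E\sup Y^q+C\E(\int(Y+Z)\dt)^q$. Gronwall's lemma finishes the proof.
\end{proof}

\subsection{Compressible Euler equations}

The following definitions adapt those of \cite{BM} to exponents $s>\frac n2$, $s\ge1$.
The gradient condition in (b) is automatic if $s>\frac n2+1$.

\begin{Definition}[Local strong pathwise solution]\label{def:loc}
We call $(\vr,\vu,\ft)$ a local strong pathwise solution of \eqref{P1}--\eqref{P3} if
\begin{enumerate}[(a)]
\item $\ft$ is a stopping time with $0<\ft\le T$ a.s.;
\item $(\vr-\overline\vr,\vu)(\cdot\wedge\ft)$ is an adapted process with paths in
$C([0,T];W^{s,2})$, and a.s.\ $\vr>0$ and $\nabla(\vr,\vu)\in L^2(0,\ft;L^\infty)$;
\item a.s.\ the time-integrated equations \eqref{P1}--\eqref{P2}, with initial value
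$(\vr_0,\vr_0\vu_0)$, hold in $L^2(\R^n)$ for all $t\le\ft$.
\end{enumerate}
\end{Definition}

\begin{Definition}[Maximal strong pathwise solution]\label{def:max}
We call $(\vr,\vu,(\ft_R)_{R\in\mathbb N},\ft)$ a maximal strong pathwise solution if
every $(\vr,\vu,\ft_R)$ is a local strong pathwise solution, $\ft_R\uparrow\ft$, and
\begin{equation}\label{blow}
\lim_{R\to\infty}\Big(\sup_{t\le\ft_R}\|\vu\|_\infty
+\int_0^{\ft_R}\|\nabla\vu\|_\infty^2\dt\Big)=\infty\quad\text{a.s.\ on }[\ft<T].
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $n\ge1$ and let $s>s_n$ be real. Assume \eqref{G} with an integer $m$ such that
$m\ge s$ and $m>\frac n2+1$. Let $(\vr_0-\overline\vr,\vu_0)$ be an
$\mathfrak F_0$-measurable random variable in $W^{s,2}(\R^n)$ such that, for some
$\alpha\in(0,1)$,
\[
\vr_0>0,\qquad\curl\vu_0\in C^\alpha(\R^n)\qquad\p\text{-a.s.}
\]
Then \eqref{P1}--\eqref{P3} has a unique maximal strong pathwise solution. Any two
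local strong pathwise solutions with these data agree as long as both exist. Moreover,
there is $\alpha'>0$ such that a.s., for all $R$,
\begin{equation}\label{persist}
\curl\vu\in L^\infty(0,\ft_R;C^{\alpha'}),\qquad
\nabla(\vr,\vu)\in L^2(0,\ft_R;C^{\alpha'}).
\end{equation}
\end{Theorem}

\begin{Remark}
Condition \eqref{blow} implies $\sup_{t<\ft}\|\vu\|_{1,\infty}=\infty$ on $[\ft<T]$,
which is the blow-up criterion of \cite{BM}. Thus \cite[Theorem 2.4]{BM} corresponds to
the case $s=m>\frac n2+2$.
\end{Remark}

\subsection{Optimality}

\begin{Theorem}\label{thm:sharp}
Let $n\in\{1,2,3\}$. Suppose that all $\mathbf G_k(x,\cdot,\cdot)$ vanish for $x$ in
some open ball $\mathcal O$, as is the case under the hypotheses of \cite{BM}. Then
there is a deterministic datum with
\[
\vr_0>0,\qquad(\vr_0-\overline\vr,\vu_0)\in\bigcap_{s<s_n}W^{s,2}(\R^n),\qquad
\curl\vu_0\in C^{1/8}(\R^n),
\]
for which no local strong pathwise solution exists, whatever the exponent $s$ in
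Definition \ref{def:loc}. This remains true if $L^2(0,\ft;L^\infty)$ is replaced there
by $L^1(0,\ft;L^\infty)$.
\end{Theorem}

\begin{Remark}\label{rem:curl}
For $n\ge2$ and $s\le\frac n2+1$ the hypothesis on the vorticity cannot be omitted from
Theorem \ref{thm:main}. In $\mathcal O$ a strong solution satisfies
$|(\partial_t+\vu\cdot\nabla)\curl\vu|\lesssim|\nabla\vu||\curl\vu|$. Integrating
backwards from a small time at which $\nabla\vu$ is bounded shows that $\curl\vu_0$ is
locally bounded in $\mathcal O$. This fails for general $\vu_0\in W^{s,2}$.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Approximation}

Let $c=\sqrt{a\gamma}\,\vr^{(\gamma-1)/2}$ be the speed of sound and $\overline c$ its
value at $\overline\vr$. Define $r$ by $c=\overline c+\frac{\gamma-1}2r$ and put
$U=(r,\vu)$. Since $\vr$ is positive and has finite variation in time, the product
rule shows, as in \cite{BM}, that \eqref{P1}--\eqref{P2} is equivalent to
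\begin{equation}\label{sym}
\D U+\cB(U)\dt=\mathbb F(U)\,\D W,\qquad
\cB(U)=\vu\cdot\nabla U+c\,\mathcal LU,\qquad\mathcal LU=(\Div\vu,\nabla r).
\end{equation}
Here $\mathbb F=(0,\mathbf F_k)_k$ with $\mathbf F_k=\vr^{-1}\mathbf G_k(x,\vr,\vr\vu)$.

We shall always stop before $\|U\|_\infty+\|1/c\|_\infty$ exceeds a constant $M$. We
may therefore multiply $\mathbf F_k$ by a cut-off in $U$, depending on $M$, with
compact support in $\{c>0\}$. Norms of sequences indexed by $k$ are understood as square
sums. By \eqref{G} the map $\mathbb F$ is then Lipschitz on $L^2$ and satisfies
\eqref{moser}.

Let $J$ be the orthogonal projection of $L^2$ onto the frequencies $|\xi|\le\Lambda$,
where $2\le\Lambda\le\infty$, and consider
\begin{equation}\label{app}
\D U+J\cB(U)\dt=J\mathbb F(U)\,\D W,\qquad U=JU.
\end{equation}
For $\Lambda=\infty$ this is \eqref{sym}. For $\Lambda<\infty$ it is an equation in
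$JL^2$ with locally Lipschitz coefficients, and it has a unique solution up to the
explosion of $\|U\|_2$.

\subsection{A priori estimates}\label{sec:apriori}

In Sections \ref{sec:apriori}--\ref{sec:packets}, $U$ is a continuous
$W^{s,2}$-valued solution of \eqref{app} with $c>0$, up to a stopping time $\fs\le T$.
We assume that
\begin{equation}\label{boot}
\|U(0)\|_{s,2}\le M,\qquad\sup_{t\le\fs}\big(\|U\|_\infty+\|1/c\|_\infty\big)\le M,
\qquad\|\nabla U\|_{L^2(0,\fs;L^\infty)}\le N
\end{equation}
with deterministic $M,N\ge1$. Constants $C$, and those implicit in $\lesssim$, may
depend on $M$, $T$ and the fixed parameters, but not on $N$, $\Lambda$ or the
frequencies. We put
\[
A(t)=1+\|\nabla U(t)\|_\infty,\qquad E=1+\sup_{t\le\fs}\|U(t)\|_{s,2}.
\]

Suppose that $V$ has bounded Fourier support and
$\D V+\vu\cdot\nabla V\dt=\cR\dt+\Sigma\,\D W$. For $2\le p<\infty$, apply It\^o's
formula to $(\eta+\|V\|_p^p)^{2/p}$, integrate by parts and let $\eta\downarrow0$. This
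gives
\begin{equation}\label{ito}
\D\|V\|_p^2\le C\big(A\|V\|_p^2+\|\cR\|_p\|V\|_p+\|\Sigma\|_p^2\big)\dt
+\sum_kO\big(\|V\|_p\|\Sigma_k\|_p\big)\D W_k .
\end{equation}
For $p=2$ the symmetric term $c\,\mathcal LV$ may be added to the equation.

\begin{Lemma}\label{lem:energy}
For every $q\ge1$,
\[
\E E^q+\E\sum_\la\la^{2s}\sup_{t\le\fs}\|U_\la\|_2^2\le Ce^{CN}.
\]
If $\Lambda<\infty$, then also
$\E\sup_{t\le\fs}\|U\|_{m,2}^2\le Ce^{CN}(1+\E\|U(0)\|_{m,2}^2)$.
\end{Lemma}

\begin{proof}
Use \eqref{ito} with $V=U_\la$ and $p=2$. The projection $J$ drops out of the drift
because $JU_\la=U_\la$. By \eqref{comm} the remainder is
$O(A\sum_{\mu\ge\la/16}\|U_\mu\|_2)$. Multiply by $\la^{2\kappa}$, $\kappa\in\{s,m\}$,
and sum. By \eqref{moser}, the process $Y=1+\|U\|^2_{B^\kappa_2}$ satisfies
$\D Y\le CAY\dt+\D\cM$ with $\D\langle\cM\rangle\le CY^2\dt$, so Lemma \ref{lem:gron}
applies. To bound the sum of the suprema, apply the Burkholder--Davis--Gundy
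inequality to \eqref{ito} before summing.
\end{proof}

For $\la\ge2$ we split $U_\la$ into a sound wave and a solenoidal part,
\[
w_\la=r_\la+|D|^{-1}D\cdot\vu_\la,\qquad v_\la=\vu_\la-\nabla\Delta^{-1}\Div\vu_\la .
\]
Then
\begin{equation}\label{recover}
r_\la=\re w_\la,\qquad\vu_\la=v_\la+\re\big(|D|^{-1}Dw_\la\big).
\end{equation}
For $2\le\la\le\Lambda/2$ we have $P_\la J=P_\la$, and hence
\begin{align}
\D w_\la+\big(\vu\cdot\nabla+ic|D|\big)w_\la\dt&=\cR_\la\dt+\Sigma_\la\,\D W,
\label{wave}\\
\D v_\la+\vu\cdot\nabla v_\la\dt&=\cR'_\la\dt+\Sigma'_\la\,\D W.\label{transp}
\end{align}
The remainders are commutators as in \eqref{comm}, so that
\begin{equation}\label{rem}
\|(\cR_\la,\cR_\la')\|_p\lesssim A\sum_{\mu\ge\la/16}\|U_\mu\|_p,\qquad
\|(\Sigma_\la,\Sigma_\la')\|_p\lesssim\|P_\la\mathbb F(U)\|_p .
\end{equation}
For $p=2$ these quantities are $O(AE\la^{-s})$ and $O(E\la^{-s})$, respectively. The
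central estimate of the paper is the following.

\begin{Proposition}\label{prop:str}
For every $\ep>0$ and $2\le\la\le\Lambda/2$,
\[
\E\int_0^\fs\|w_\la\|_\infty^2\dt\le C_\ep e^{C_\ep N}\la^{-2-2(s-s_n)+\ep}.
\]
\end{Proposition}

For $n=1$ this follows from Bernstein's inequality and Lemma \ref{lem:energy}. The case
$n\ge2$ is proved in Sections \ref{sec:inter} and \ref{sec:packets}. We first draw a
consequence. Fix $0<\delta<\min\{\alpha,s-s_n,\frac14\}$ and $2n/\delta<p<\infty$. Then
$\mathbb B:=B_p^{1+\delta}$ embeds in $C^{1+\delta/2}$.

\begin{Corollary}\label{cor:B}
Assume in addition that $\Lambda<\infty$, $\|\curl\vu(0)\|_{C^\alpha}\le M$ and
$\|U(0)\|_{m,2}^4\le\Lambda$. Then
\[
\E\sup_{t\le\fs}\sum_{2\le\la\le\Lambda/2}\la^{2+2\delta}\|v_\la\|_p^2
+\E\int_0^\fs\|U\|_{\mathbb B}^2\dt\le C(M,N).
\]
\end{Corollary}

\begin{proof}
Let $Y$ be the sum under the supremum, and put
\[
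Z=1+\|U\|_2^2+\Lambda^{-1/2}\|U\|_{m,2}^2
+\sum_{2\le\la\le\Lambda/2}\la^{2+2\delta}\|w_\la\|_p^2.
\]
Since $m\ge\frac n2+\frac32$, Bernstein's inequality and \eqref{recover} give
$\|U\|_{\mathbb B}^2\lesssim Y+Z$. We have $\|\cdot\|_p\le\|\cdot\|_2+\|\cdot\|_\infty$
and $s>\frac32$. Therefore Lemma \ref{lem:energy} and Proposition \ref{prop:str} bound
$\E\int_0^\fs Z\dt$. In the same way
$\|v_\la(0)\|_p\lesssim\la^{-s}+\la^{-1-\alpha}$, so $Y(0)\lesssim1$. Now apply
\eqref{ito} to \eqref{transp} and use \eqref{rem} and \eqref{moser}. We obtain
\[
\D Y\le C(A^2Y+Z)\dt+\D\cM,\qquad\D\langle\cM\rangle\le CY(Y+Z)\dt,
\]
and Lemma \ref{lem:gron} gives the claim.
\end{proof}

\subsection{Interaction estimates}\label{sec:inter}

Let $n\ge2$. We fix a small $\ep>0$ and a frequency $\la\le\Lambda/2$. We may assume
that $\la$ is large in terms of $\ep$ and $M$, since Bernstein's inequality covers the
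other cases. The notation $X\lea Y$ means $X\le C_\ep e^{C_\ep N}\la^{C_0\ep}Y$, where
$C_0$ depends only on $n$. Thus powers of $\log\la$ are $\lea1$.

Tails arising from \eqref{local} or from rapidly decreasing kernels are called
\emph{negligible}. In the squared estimates below they contribute
$O(\la^{-K}A^2E^4)$ for every $K$. By Lemma \ref{lem:energy} this is harmless, and we
omit them. A multiplier applied to $w_\mu$ is understood to contain a smooth cut-off to
$|\xi|\sim\mu$ which equals one near the Fourier support of $w_\mu$.

Put $\sigma=s_n-\frac{n-1}2$, so that $1<\sigma<\frac43$. The width, the life time and
the aperture of the wave packets will be
\begin{equation}\label{scales}
\ell=\la^{-2/(2+\sigma)},\qquad\tau=\la\ell^2=\ell^{1-\sigma/2},\qquad
\vartheta=(\la\ell)^{-1}=\ell^{\sigma/2}.
\end{equation}
We also put $L=\la^{2\ep}\ell$. The range of $\sigma$ gives
\begin{equation}\label{rel}
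\la\ell^\sigma=\tau^{-1},\qquad\tau\ell\le\ell^\sigma,\qquad
\la^{-1/2}\le\vartheta\ll\tau\ll1.
\end{equation}
The values \eqref{sn} are those for which
\begin{equation}\label{why}
\la^{2s_n-2}=\la^2\ell/\tau\quad(n=2),\qquad\la^{2s_n-2}=\la^{n-1}/\tau\quad(n\ge3).
\end{equation}

Let $\eta=\eta(\ep,M)\in(0,\frac12)$ be a small constant, to be fixed in the next
proof. For $\tau\le\theta\le1$ take a standard smooth partition of unity on the sphere,
subordinate to boundedly overlapping caps of radius $\eta\theta$ with centres $\nu$.
For $2\le\mu\le\la$ it decomposes $w_\mu$ into pieces $w_\mu^\nu$. These solve
\eqref{wave} with right-hand sides $\cR^\nu_\mu$, $\Sigma_\mu^\nu$ such that
\begin{equation}\label{sector}
\sum_\nu\|\cR_\mu^\nu\|_2^2\lea\theta^{-2}A^2E^2\mu^{-2s},\qquad
\sum_\nu\big(\|w_\mu^\nu\|_2^2+\|\Sigma_\mu^\nu\|_2^2\big)\lesssim E^2\mu^{-2s}.
\end{equation}
Indeed, the partition is an $\ell^2$-valued symbol adapted to a cube of side
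$(\mu\theta)^{-1}$, and \eqref{comm2} applies. We add $w_\mu^0:=v_\mu$ to this family,
with the label $\nu=0$. The letter $\om$ always denotes a unit vector.

\begin{Lemma}\label{lem:mor}
If $2\le\mu\le\la$, $\tau\le\theta\le1$ and $\rho\ge(\mu\theta)^{-1}$, then
\[
\sum_{|\om-\nu|\ge\theta}\E\int_0^\fs\iint_{|x-y|\le\rho}
|w_\la^\om(x)|^2|w_\mu^\nu(y)|^2\dx\dy\dt\lea\rho\,\theta^{-2}(\la\mu)^{-2s}.
\]
\end{Lemma}

\begin{proof}
For $\rho\gtrsim1$ this follows from Lemma \ref{lem:energy}. Replacing $\rho$ by
$\rho/\eta$, we may thus assume $(\eta\theta\mu)^{-1}\le\rho\le1$. Fix $\om,\nu$ and
write $V_1=w_\la^\om$, $V_2=w_\mu^\nu$, with right-hand sides $\cR_j$, $\Sigma_j$. Put
\[
e=\frac{\om-\nu}{|\om-\nu|},\qquad\varpi(z)=(\rho^2+|z|^2)^{(\ep-1)/2},\qquad
\psi(z)=\chi(z)\,(z\cdot e)\,\varpi(z).
\]
Direct differentiation shows that
\[
|\psi|+|z||\nabla\psi|\lesssim1,\qquad|\nabla\psi|\lesssim\varpi,\qquad
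e\cdot\nabla\psi\ge\ep\varpi-C.
\]
Also $\varpi(z+z')\lesssim\varpi(z)(1+|z'|/\rho)$. We apply It\^o's formula to
\[
\mathcal I=\iint\psi(x-y)|V_1(x)|^2|V_2(y)|^2\dx\dy .
\]

On $V_1$ the operator in \eqref{wave} equals $(\vu+c\om)\cdot\nabla+ic\,q(D)$. Here $q$
is the real symbol $|\xi|-\om\cdot\xi$, cut off to a slightly larger sector. The same
holds for $V_2$ with $\nu$ in place of $\om$, and with $q=0$ if $\nu=0$. The two
transport terms contribute to the drift of $\mathcal I$ the weight
\[
\big(\vu(x)-\vu(y)+c(x)\om-c(y)\nu\big)\cdot\nabla\psi(x-y)
\ge\frac{\ep\theta}M\,\varpi(x-y)-CA .
\]

The symbol $q$ has size $\la(\eta\theta)^2$ and is smooth on a box with sides
$\la\times(\la\eta\theta)^{n-1}$. Its kernel $\check q$ therefore satisfies
$\int|\check q(z)||z|(1+|z|/\rho)\,\D z\le C\eta\theta$, with $C$ independent of
$\eta$. Since $q(D)$ is self-adjoint, its contribution for fixed $y$ is bounded by
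\[
\big|\big\langle[c\,\psi(\cdot-y),q(D)]V_1,V_1\big\rangle\big|
\le C\eta\theta\int\big(\varpi(x-y)+A\big)|V_1(x)|^2\dx .
\]
The same argument applies to $V_2$. We choose $\eta$ so small that these terms remove
at most half of the positive term. The forcing and the It\^o corrections are estimated
with $|\psi|\lesssim1$, and the martingale has mean zero by Lemma \ref{lem:energy}.
Hence
\begin{multline*}
\theta\,\E\int_0^\fs\!\iint\varpi(x-y)|V_1(x)|^2|V_2(y)|^2\dx\dy\dt
\lesssim\E|\mathcal I(0)|+\E|\mathcal I(\fs)|\\
+\sum_{j=1,2}\E\int_0^\fs\big(A\|V_j\|_2^2+\|\cR_j\|_2\|V_j\|_2+\|\Sigma_j\|_2^2\big)
\|V_{3-j}\|_2^2\dt .
\end{multline*}
By \eqref{sector} the sum of the right-hand sides over $\om,\nu$ is
$\lea\theta^{-1}(\la\mu)^{-2s}$. Finally $\varpi\gtrsim\la^{-\ep}\rho^{-1}$ for
$|z|\le\rho$.
\end{proof}

We now measure how far the coefficients are from being affine across a packet. Let
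$\va=(\vu,c)$ and $\vb=\sum_{\mu\le1/\ell}P_\mu\va$. Define
\begin{equation}\label{beta}
\begin{split}
\beta(t,x,\om)={}&\sup_{z\perp\om,\ |z|\le L}\big|(\va-\vb)(x+z)-(\va-\vb)(x)\big|\\
&+L^2\sup_{z\ne0}\frac{|\Pi_\om(\nabla\vb(x+z)-\nabla\vb(x))|}{|z|},
\end{split}
\end{equation}
where $\Pi_\om$ acts on the gradient of each component. We have
$|\nabla\vb|\lesssim A$ and $|\nabla^2\vb|\lesssim A/\ell$. With Taylor's formula this
gives
\begin{align}
|\va(x+z)-\va(x)-z\cdot\nabla\vb(x)|&\le\beta(x,\om)+CA|z\cdot\om|
\qquad(|z|\le L),\label{taylor}\\
\beta(x,\om)&\le\beta(x,e)+C\la^{4\ep}\ell A|\om-e|.\label{lipom}
\end{align}
Put $\beta^*(x,e)=\sup_{|y-x|\le L}\beta(y,e)$.

From now on $e$ runs through a maximal $\tau$-separated subset of the sphere. We put
$w^e=Z_e(D)w_\la$ with $Z_e(\xi)=\chi((\hat\xi-e)/2\tau)$. As in \eqref{sector}, $w^e$
solves \eqref{wave} with a remainder $\cR^e$ such that
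\begin{equation}\label{Re}
\sum_e\|\cR^e\|_2^2\lea\tau^{-2}A^2E^2\la^{-2s}.
\end{equation}
The next lemma says that, on average, the wave sees coefficients of class $C^\sigma$.

\begin{Lemma}\label{lem:beta}
We have
\[
\E\int_0^\fs\sum_e\int\beta^*(t,x,e)^2|w^e(t,x)|^2\dx\dt\lea\ell^{2\sigma}\la^{-2s}.
\]
\end{Lemma}

\begin{proof}
We express $P_\mu\va$ through $v_\mu$ and $w_\mu$ by \eqref{recover}. For fixed $e$ we
split $w_\mu$ smoothly into a part with $|\hat\xi-e|\le64\tau$ and parts with
$4\theta\le|\hat\xi-e|\le16\theta$, where $\theta=8\tau,16\tau,\dots$ and
$\theta\le\frac12$. The expression \eqref{beta} is subadditive under this
decomposition.

The following contributions to $\beta^*$ are $\lea\ell^\sigma A$ pointwise, which
suffices. The frequency $\mu=1$ and the increments $|z|\ge1$ give $O(L^2A)$. The
frequencies $\mu>\la$ give $O(A/\la)$. A part $\phi$ of frequency $\mu$ with
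$|\hat\xi-e|\le64\tau$ satisfies $|\Pi_e\nabla\phi|\lesssim\tau A$ and
$|\nabla\Pi_e\nabla\phi|\lesssim\mu\tau A$. It therefore gives
$\lea\tau\ell A\le\ell^\sigma A$.

There remain $O(\log^2\la)$ parts $\phi$ with parameters $(\mu,\theta)$, where $v_\mu$
is counted as a part with $\theta=\frac12$. Let $\rho_0=\ell+(\mu\theta)^{-1}$. For
$\rho=2^k\rho_0$, $0\le k\le\log_2\la$, put
\[
G_\rho^e(x)^2=\mu^n\theta^{n-1}\sum_{|\nu-e|\ge2\theta}
\int_{|y-x|\le\la^{3\ep}\rho}|w_\mu^\nu(y)|^2\dy .
\]
The function $\phi$ is obtained from $O(1)$ of these $w_\mu^\nu$ by a convolution. The
kernel has $L^2$ norm $\lesssim(\mu^n\theta^{n-1})^{1/2}$ and is negligible for
$|z|\ge\la^\ep\rho_0$. On its Fourier support $|\Pi_e\xi|\lesssim\mu\theta$. Therefore
\[
|\nabla^i(\Pi_e\nabla)^j\phi(y)|\lesssim\mu^i(\mu\theta)^jG_\rho^e(x)
\qquad\text{for }|y-x|\le3\la^{2\ep}\rho,\quad i,j\in\{0,1\}.
\]
If $\mu\ell>1$, then $\phi$ enters the first term of \eqref{beta} and contributes
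$\lea\min\{1,\mu\theta\ell\}G^e_{\rho_0}$. If $\mu\ell\le1$, it enters the second term.
There the increments $|z|\le\rho_0$ contribute $\lea\ell^2\mu^2\theta G^e_{\rho_0}$,
and those with $\rho/2\le|z|\le\rho$ contribute
$\lea\ell^2\mu\theta\rho^{-1}G_\rho^e$. In every case the contribution of $\phi$ to
$\beta^*(x,e)$ is
\begin{equation}\label{contr}
\lea\sum_\rho\min\{1,\mu\ell\}\,\frac\ell\rho\,G_\rho^e(x).
\end{equation}

Since $\theta\ge8\tau$, the function $w^e$ is a sum of $O(1)$ terms $Z_e(D)w_\la^\om$
with $|\om-e|\le\theta$. For these, $|\om-\nu|\ge\theta$ whenever $\nu$ occurs in
$G_\rho^e$. For fixed $\om,\nu$ we sum over $e$ by means of \eqref{local}. This is
possible because the $\ell^2$-valued symbol $(Z_e)_e$ is adapted to a cube of side
$(\la\tau)^{-1}\le\rho$. We obtain
\[
\sum_e\int(G_\rho^e)^2|w^e|^2\dx\lesssim\mu^n\theta^{n-1}\sum_{|\om-\nu|\ge\theta}
\iint_{|x-y|\le2\la^{3\ep}\rho}|w_\la^\om(x)|^2|w_\mu^\nu(y)|^2\dx\dy .
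\]
Now use Lemma \ref{lem:mor}, together with $\rho^{-1}\le\mu\theta$ and
$2s\ge2\sigma+n-1$. Each term of \eqref{contr} contributes $\la^{-2s}$ times a quantity
\[
\lea\min\{1,\mu\ell\}^2\,\ell^2\rho^{-1}\theta^{n-3}\mu^{n-2s}
\le\min\{1,\mu\ell\}^2\,\ell^2\mu^{2-2\sigma}\le\ell^{2\sigma}.
\]
The last step holds because $1\le\sigma\le2$.
\end{proof}

\subsection{Wave packets}\label{sec:packets}

Let $\D\om$ be $\vartheta^{1-n}$ times the surface measure of the sphere, and let
$\|\cdot\|$ be the norm of $L^2(\D x\,\D\om)$. Define
\[
\varphi_\om(\xi)=\chi\big((\hat\xi-\om)/\vartheta\big),\qquad
f(t,x,\om)=\varphi_\om(D)w_\la(t,x).
\]
The integrals $\int\varphi_\om\,\D\om$ and $\int\varphi_\om^2\,\D\om$ are independent
of $\xi$ and comparable to one. Write $h(\xi)=(\xi,|\xi|)$, so that the operator in
\eqref{wave} is $i\sum_ja_jh_j(D)$. We introduce a vector field on
$\R^n\times\mathbb S^{n-1}$ and a weight,
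\[
\mathcal X=(\vu+c\om)\cdot\nabla_x-\sum_jh_j(\om)\,\Pi_\om\nabla b_j\cdot\nabla_\om,
\qquad\cN=\frac A\tau+\la\beta .
\]

\begin{Lemma}\label{lem:kin}
We have $\D f+\mathcal Xf\dt=g\dt+\varphi_\om(D)\Sigma_\la\,\D W$, where
\[
\E\int_0^\fs\big(\|g\|^2+\|\cN f\|^2\big)\dt\lea\tau^{-2}\la^{-2s}.
\]
\end{Lemma}

\begin{proof}
Partition the sphere into sets $S_e\subset\{|\om-e|\le\tau\}$. For $\om\in S_e$ we have
$f=\varphi_\om(D)w^e$. The equation for $w^e$ gives
\begin{gather*}
g=\varphi_\om(D)\cR^e-ic\,(|D|-\om\cdot D)f-\sum_j\mathcal C_jw^e,\\
\mathcal C_j=i[\varphi_\om(D),a_j]h_j(D)
+h_j(\om)\nabla b_j\cdot(\nabla_\om\varphi_\om)(D).
\end{gather*}

Consider the four symbols
\[
\varphi_\om,\qquad\tau(|\xi|-\om\cdot\xi)\varphi_\om,\qquad
\vartheta\nabla_\om\varphi_\om,\qquad
\fm_j=h_j(\xi)\nabla_\xi\varphi_\om+h_j(\om)\nabla_\om\varphi_\om .
\]
The first three are bounded, since $\la\vartheta^2=1/\tau$. In $\fm_j$ the leading
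terms cancel. Indeed, $\varphi_\om$ is a function of $(1-\om\cdot\hat\xi)/\vartheta^2$,
and on its support
\[
\Pi_{\hat\xi}\om+\Pi_\om\hat\xi=(1-\om\cdot\hat\xi)(\om+\hat\xi)=O(\vartheta^2),
\qquad h_j(\hat\xi)-h_j(\om)=O(\vartheta).
\]
So $\fm_j$ is bounded as well. For all four symbols a $\xi$-derivative along $\om$
gives a factor $O(1/\la)$, and any other derivative a factor $O(\ell)$. A derivative
along $e$ thus gives $O(1/\la+\tau\ell)=O(\ell^\sigma)$. For fixed $\xi$ the supports
in $\om$ have measure $O(1)$. Hence, as symbols with values in $L^2(S_e,\D\om)$, all
four are adapted to a box with side $\ell^\sigma$ along $e$ and sides $\ell$ across.

Let $Q$ be a corresponding tile, with centre $x_Q$. Put $\beta_Q=\sup_Q\beta(\cdot,e)$
and $l_j(y)=a_j(x_Q)+\nabla b_j(x_Q)\cdot(y-x_Q)$. Since
$i[\varphi_\om(D),l_j]=\nabla b_j(x_Q)\cdot(\nabla_\xi\varphi_\om)(D)$, we have
\begin{multline*}
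\mathcal C_j=i[\varphi_\om(D),a_j-l_j]h_j(D)+\nabla b_j(x_Q)\cdot\fm_j(D)\\
+h_j(\om)\,\Pi_\om\big(\nabla b_j(x)-\nabla b_j(x_Q)\big)\cdot
(\nabla_\om\varphi_\om)(D).
\end{multline*}
By \eqref{taylor} and \eqref{beta}, on $5Q\times S_e$,
\[
|a_j-l_j|\lea\beta_Q+\ell^\sigma A,\qquad
|\Pi_\om(\nabla b_j-\nabla b_j(x_Q))|\lesssim\beta_Q/\ell+\tau A .
\]
We now use \eqref{local}, \eqref{rel} and \eqref{lipom}, and recall that
$1/\vartheta=\la\ell$. This yields
\[
\|g-\varphi_\om(D)\cR^e\|_{L^2(Q\times S_e)}+\|\cN f\|_{L^2(Q\times S_e)}
\lea\big(A/\tau+\la\beta_Q\big)\|w^e\|_{L^2(5Q)}.
\]
On $5Q$ we have $\beta_Q\le\beta^*(\cdot,e)$. Square, sum over $Q$ and $e$, and apply
\eqref{Re} and Lemma \ref{lem:beta}. The claim follows because
$\la\ell^\sigma=1/\tau$.
\end{proof}

The integral curves $\Gamma(t)=(x(t),\om(t))$ of $\mathcal X$ are called \emph{rays}.
The field $\mathcal X$ is Lipschitz with constant $O(A/\ell)$, and its divergence is
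$O(A)$. It therefore generates an adapted flow which distorts $\D x\,\D\om$ by a factor
of at most $Ce^{CN}$. We label rays by their initial points and write $\D\Gamma$ for the
resulting measure. A subscript $\Gamma$ denotes evaluation along the ray. The packet at
$(x,\om)$ is the set
\[
\mathcal P(x,\om)=\{y:\ |y-x|\le\la^\ep\ell,\ |(y-x)\cdot\om|\le\la^{\ep-1}\}.
\]
The next lemma holds for each sample path.

\begin{Lemma}\label{lem:overlap}
Let $0\le t_1<t_2\le\fs$ with $t:=t_2-t_1\ge1/\la$, and let $y_1,y_2\in\R^n$. Consider
the rays such that
\[
\int_{t_1}^{t_2}\cN_\Gamma\le1,\qquad y_i\in\mathcal P(\Gamma(t_i))\quad(i=1,2).
\]
Their directions $\om(t_1)$ form a set of surface measure $\lea\ell/t$ if $n=2$, and
$\lea1/(\la t)$ if $n\ge3$.
\end{Lemma}

\begin{proof}
Put $\mathsf A=\int_{t_1}^{t_2}A$ and $\kappa=(t/\la)^{1/2}$. If there is such a ray,
then $t\le\mathsf A\le\tau$, and $\int\beta_\Gamma\le1/\la$ along it. By \eqref{boot} we
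also have $\mathsf A\lea t^{1/2}$. Hence
\begin{equation}\label{kappa}
1/\la\le\kappa,\qquad t\vartheta\le\kappa\le\ell,\qquad\mathsf A\ell\lea\kappa .
\end{equation}
For each of the rays let $d_i=y_i-x(t_i)$ and $d=d_2-d_1$.

\emph{Step 1: transversal separation.} Take two of the rays, the second marked by a
prime. Put $z=x'-x$, $\Theta=\om'-\om$ and $\Theta_1=\Theta(t_1)$. By \eqref{beta},
\[
|\dot z-c(x)\Theta|\lesssim A|z|,\qquad
|\dot\Theta|\lesssim A|\Theta|+\beta_\Gamma|z|/L^2 .
\]
Thus $\sup|z|\lesssim\la^\ep\ell+t\sup|\Theta|$. Since $t/(\la L^2)\le\la^{-4\ep}$,
\begin{equation}\label{Theta}
\sup|\Theta-\Theta_1|\lesssim\mathsf A\sup|\Theta|+\frac{\sup|z|}{\la L^2}
\lesssim(\tau+\la^{-4\ep})\sup|\Theta|+\vartheta .
\end{equation}
In particular $\sup|\Theta|\lesssim|\Theta_1|+\vartheta$. Integrate the equation for
$z$, use $c\ge1/M$, and absorb the small multiples of $t|\Theta_1|$. Since
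$z(t_2)-z(t_1)=d-d'$, we find
\begin{equation}\label{trans}
t|\Theta_1|\lesssim|d-d'|+t\vartheta+\mathsf A\la^\ep\ell\lesssim\la^\ep\ell .
\end{equation}
This proves the lemma for $n=2$. It also gives $\sup|z|\lesssim\la^\ep\ell$. Hence
$|z|\le L$, and the first inequality in \eqref{Theta} yields
$\sup|\Theta-\Theta_1|\lesssim\mathsf A|\Theta_1|+\vartheta$.

\emph{Step 2: longitudinal separation.} The function $\zeta=\om\cdot z$ satisfies
\[
\dot\zeta=\sum_jh_j(\om)\big(a_j(x')-a_j(x)-\nabla b_j(x)\cdot\Pi_\om z\big)
-\tfrac12c(x')|\Theta|^2 .
\]
So $|\dot\zeta|\lesssim\beta_\Gamma+A|\zeta|+|\Theta|^2$ by \eqref{taylor}. Since
$t\vartheta^2\le1/\la$, Gronwall's lemma gives
\[
|\zeta(t_2)-\zeta(t_1)|\lesssim1/\la+t|\Theta_1|^2+\mathsf A|\zeta(t_1)| .
\]
The packet conditions give $\zeta(t_i)=\Theta(t_i)\cdot d_i'+O(\la^{\ep-1})$. With
$\vartheta\ell=1/\la$ we conclude that
$|\Theta_1\cdot d'|\lea1/\la+t|\Theta_1|^2+\mathsf A\ell|\Theta_1|$. Note also that
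$|\om(t_2)-\om(t_1)|\lesssim\mathsf A$. In view of \eqref{kappa} and \eqref{trans},
there is thus a number $1\le K\lea1$ such that
\begin{equation}\label{three}
\begin{gathered}
t|\Theta_1|\le K(|d|+|d'|+\kappa),\qquad|\om(t_1)\cdot d|\le K\kappa,\\
|\Theta_1\cdot d'|\le K\big(t|\Theta_1|^2+1/\la\big).
\end{gathered}
\end{equation}

\emph{Step 3: counting, for $n\ge3$.} By the first inequality in \eqref{three}, the
rays with $|d|\le100K\kappa$ contribute a measure
$\lea(\kappa/t)^{n-1}\le1/(\la t)$. The others fall into $O(\log\la)$ classes
$\rho\le|d|\le2\rho$ with $\rho\ge100K\kappa$. In one class the directions $\om(t_1)$
have diameter at most $5K\rho/t$. We split the class into $\lea1$ groups, in each of
which $d/|d|$ varies by at most $\frac1{100}$ and $\om(t_1)$ by at most
$\rho'=\frac1{100}\min\{1,\rho/(Kt)\}$.

Fix a ray in a group, with direction $\om_0$ at time $t_1$ and vector $d_0$. By the
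second inequality in \eqref{three}, $|\om_0\cdot d_0|\le|d_0|/100$. For two rays of the
group we have $|\om_0\cdot\Theta_1|\le|\Theta_1|/100$. If $\Pi_{\om_0}\Theta_1$ is
parallel to $\Pi_{\om_0}d_0$, it follows that
$|\Theta_1\cdot d'|\ge\rho|\Theta_1|/2$. The third inequality in \eqref{three} then
gives $|\Theta_1|\lea1/(\la\rho)$. So the projection of the group's directions to
$\om_0^\perp$ meets each line parallel to $\Pi_{\om_0}d_0$ in a set of diameter
$\lea1/(\la\rho)$. By Fubini's theorem its measure is
$\lea(\rho')^{n-2}/(\la\rho)\le1/(\la t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:str}]
Rays are adapted and absolutely continuous. Lemma \ref{lem:kin} and the product rule
therefore give $\D f_\Gamma=g_\Gamma\dt+\D\cM_\Gamma$, where
\[
\int\E\langle\cM_\Gamma\rangle_\fs\,\D\Gamma\lea\E\int_0^\fs\|\Sigma_\la\|_2^2\dt
\lea\la^{-2s}.
\]
On $(\fs,T]$ we keep $f_\Gamma$ and $\cM_\Gamma$ constant and put $g_\Gamma=0$,
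$\cN_\Gamma=1/\tau$. Since $\|f(\fs)\|\lesssim E\la^{-s}$, Lemma \ref{lem:kin} gives
\begin{equation}\label{along}
\E\iint_0^T\big(|g_\Gamma|^2+\cN_\Gamma^2|f_\Gamma|^2\big)\dt\,\D\Gamma
\lea\tau^{-2}\la^{-2s}.
\end{equation}

Call a dyadic subinterval $I$ of $[0,T]$ \emph{good} for $\Gamma$ if
$\int_I\cN_\Gamma\le1$ or $|I|\le1/\la$. Good intervals have length at most $\tau$. The
maximal good intervals of a ray partition $[0,T]$, and they belong to the first
$O(\log\la)$ generations. Let $\mathscr R_I$ be the set of rays for which $I$ is a
maximal good interval, and put $F_I(\Gamma)=\sup_I|f_\Gamma|$.

If $\Gamma\in\mathscr R_I$, the parent $\hat I$ of $I$ satisfies
$\int_{\hat I}\cN_\Gamma>1$ and $|\hat I|\le2\tau$. Since $\cN\le\tau\cN^2$, we get
\[
F_I(\Gamma)^2\lesssim\inf_{\hat I}|f_\Gamma|^2+(\osc_{\hat I}f_\Gamma)^2
\lesssim\tau\int_{\hat I}\big(\cN_\Gamma^2|f_\Gamma|^2+|g_\Gamma|^2\big)\dt
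+(\osc_{\hat I}\cM_\Gamma)^2 .
\]
We integrate the right-hand side over all rays and sum it over all dyadic intervals of
the relevant generations. These intervals are deterministic, so Doob's inequality
applies to the last term. With \eqref{along} we obtain
\begin{equation}\label{FI}
\E\sum_I\int_{\mathscr R_I}F_I^2\,\D\Gamma\lea\tau^{-1}\la^{-2s}.
\end{equation}

Now fix a sample path. Choose a measurable $y(t)$ with
$\|w_\la(t)\|_\infty\le2|w_\la(t,y(t))|$. We have $|w_\la|\lesssim\int|f|\,\D\om$, and
$f(t,\cdot,\om)$ has Fourier support in a box with sides $O(\la)$ along $\om$ and
$O(1/\ell)$ across. Writing $f(t,\cdot,\om)$ as a convolution with a reproducing
kernel, we find that, up to a negligible term,
\[
\|w_\la(t)\|_\infty\lea\sum_{I\ni t}(\mathcal T_IF_I)(t),\qquad
(\mathcal T_IF)(t)=\la\ell^{1-n}\int_{\mathscr R_I}
1_{\{y(t)\in\mathcal P(\Gamma(t))\}}F(\Gamma)\,\D\Gamma .
\]

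Regard $\mathcal T_I$ as an operator from $L^2(\mathscr R_I)$ to $L^2(I\cap[0,\fs])$.
The kernel of $\mathcal T_I\mathcal T_I^*$ at $t_1<t_2$ is $(\la\ell^{1-n})^2$ times
the measure of the set of rays in $\mathscr R_I$ whose packets contain $y(t_i)$ at both
times. We compute this measure at time $t_1$. For each direction the admissible
positions have volume $\lea\la^{-1}\ell^{n-1}$, and
$\la\ell^{1-n}\vartheta^{1-n}=\la^n$. By Lemma \ref{lem:overlap} the kernel is
\[
\lea\la^2\min\Big\{1,\frac\ell{|t_1-t_2|}\Big\}\quad(n=2),\qquad
\lea\la^n\min\Big\{1,\frac1{\la|t_1-t_2|}\Big\}\quad(n\ge3).
\]
Schur's test gives $\|\mathcal T_I\|^2\lea\la^2\ell$ for $n=2$ and
$\|\mathcal T_I\|^2\lea\la^{n-1}$ for $n\ge3$. Each $t$ lies in $O(\log\la)$ of the
intervals. Hence \eqref{FI} and \eqref{why} yield
$\E\int_0^\fs\|w_\la\|_\infty^2\dt\lea\la^{2s_n-2-2s}$. This is the claim, since $\ep$
was arbitrary.
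\end{proof}

\subsection{Pathwise uniqueness}

For $X=U-U'=(X_0,\mathbf X)$ we have the pointwise identity
\begin{equation}\label{flux}
2X\cdot\big(\cB(U)-\cB(U')\big)=\Div\big(|X|^2\vu+2cX_0\mathbf X\big)
+O\big((|\nabla U|+|\nabla U'|)|X|^2\big).
\end{equation}
Let $U$ and $U'$ solve \eqref{app} with $\Lambda\le\Lambda'\le\infty$, and let both
satisfy \eqref{boot} up to $\fs$. Since $s>\max\{\frac n2,\frac32\}$, we have
$\|\cB(U)\|_{s-1,2}\lesssim E^2$, and therefore
\[
\|(1-J)\cB(U)\|_2+\|(1-J)\mathbb F(U)\|_2\lesssim\Lambda^{-1/2}E^2 .
\]
The same holds for $U'$. It\^o's formula for $\|X\|_2^2$, \eqref{flux} and Lemmas
\ref{lem:gron} and \ref{lem:energy} give
\begin{equation}\label{diff}
\E\sup_{t\le\fs}\|U-U'\|_2^2\le C(M,N)\big(\E\|U(0)-U'(0)\|_2^2+\Lambda^{-1}\big).
\end{equation}

Given two local strong pathwise solutions with the same data, restrict to the
$\mathfrak F_0$-set on which the data obey \eqref{boot}. Stop when one of the solutions
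reaches the bounds in \eqref{boot}. Estimate \eqref{diff} with $\Lambda=\infty$ shows
that the solutions agree up to this time. Letting $M,N\to\infty$ proves pathwise
uniqueness. By \eqref{blow}, no local solution lives beyond the time $\ft$ of a maximal
one. Hence maximal solutions are unique too.

\subsection{Conclusion}

The space $\Omega$ is a countable disjoint union of $\mathfrak F_0$-sets on which
$\|U_0\|_{s,2}$, $\|\curl\vu_0\|_{C^\alpha}$ and $\|1/c_0\|_\infty$ are bounded.
Solutions on these sets can be pasted together. So we assume that the three norms are
bounded by a deterministic constant.

\emph{Step 1: existence.} We use a variant of the Cauchy argument of Glatt-Holtz and
Ziane \cite{GZ}, on which \cite{BM} also relies. Put
\[
\Phi_t(U)=\sup_{[0,t]}\big(\|U\|_\infty+\|1/c\|_\infty\big)
+\|\nabla U\|_{L^2(0,t;L^\infty)} .
\]
Let $U^j$ solve \eqref{app} with datum $P_{\le2^j}U_0$ and $\Lambda=\Lambda_j<\infty$.
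Here $\Lambda_j\ge2^j$ is deterministic, increasing, and so large that
$\|U^j(0)\|_{m,2}^4\le\Lambda_j$. For all large $j$ and $R$ we have $c^j(0)>0$ and
$\Phi_0(U^j)\le R-1$. Fix such an $R$, and take $M,N\ge R+3$ large enough to bound the
data. Let $\fs_j$ be the first time at which $\Phi_t(U^j)=R+3$, capped at $T$. By Lemma
\ref{lem:energy}, $U^j$ exists up to $\fs_j$.

Let $\Delta_j$ be the norm of $U^{j+1}-U^j$ in
$L^\infty_t(L^2\cap L^\infty)\cap L^2_tW^{1,\infty}$ on $[0,\fs_j\wedge\fs_{j+1}]$.
Interpolate \eqref{diff} with the bound in $L^\infty_tW^{s,2}$ from Lemma
\ref{lem:energy} and the bound in $L^2_t\mathbb B$ from Corollary \ref{cor:B}. This
gives $\E\Delta_j\le C2^{-\kappa j}$ for some $\kappa>0$, so $\sum\Delta_j<\infty$
a.s. Moreover,
\[
|\Phi_t(U^{j+1})-\Phi_t(U^j)|\le C_R\Delta_j\qquad\text{for }t\le\fs_j\wedge\fs_{j+1}.
\]

Fix a sample path and choose $j_0$ with $C_R\sum_{j\ge j_0}\Delta_j<1$. Let $t_*>0$ be
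the first time at which $\Phi_t(U^{j_0})=R+2$, capped at $T$. Then $\fs_j\ge t_*$ for
all $j\ge j_0$. Otherwise the first $j$ violating this would satisfy
$R+3=\Phi_{\fs_j}(U^j)<R+2+1$. Thus $U^j$ converges on $[0,t_*]$, in the above norm, to
a limit $U$. It satisfies $\Phi_{t_*}(U)>R+1$ unless $t_*=T$.

Let $\ft_R\in(0,t_*]$ be the first time at which $\Phi_t(U)=R$, capped at $T$. This is
a stopping time, because for $t<T$
\[
[\ft_R\le t]=\big[\limsup\nolimits_j\Phi_{t\wedge\fs_j}(U^j)\ge R\big]
\]
up to a null set. The process
$U(\cdot\wedge\ft_R)=\lim U^j(\cdot\wedge\ft_R\wedge\fs_j)$ is adapted. The stopped
drifts converge a.s.\ in $L^1_tW^{-1,2}$, and the stopped noise coefficients converge
a.s.\ in $L^2_tL^2$. Hence $U$ solves \eqref{sym} up to $\ft_R$.

By Fatou's lemma $U$ inherits the first bound of Lemma \ref{lem:energy} and the bounds
of Corollary \ref{cor:B}. The former shows that $\sum U_\la$ converges in $W^{s,2}$
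uniformly in time, so the paths are continuous in $W^{s,2}$. The latter give
\eqref{persist} with $\alpha'=\delta/2$. By uniqueness the solutions for different $R$
extend one another. We put $\ft=\lim\ft_R$. On $[\ft<T]$ we have $\Phi_{\ft_R}(U)=R$
for all large $R$.

\emph{Step 2: the velocity controls the density at each frequency.} It remains to prove
\eqref{blow}. Fix a large $K$. Let $\fr$ be the first time at which
$\sup_{[0,t]}\|\vu\|_\infty+\|\nabla\vu\|_{L^2(0,t;L^\infty)}=K$, capped at $\ft$. By
the maximum principle for \eqref{P1}, $\|U\|_\infty+\|1/c\|_\infty\le M$ before $\fr$,
with a deterministic $M=M(K)$. By Step 1 it suffices to show that
\[
\Omega_*=\big[\|\nabla U\|_{L^2(0,\fr;L^\infty)}=\infty\big]
\]
is a null set. Let $\fs_N$ be the first time at which
$\|\nabla U\|_{L^2(0,t;L^\infty)}=N$, capped at $\fr$. Then $\fs_N\le\ft_R$ for
$R>M+N$, and \eqref{boot} holds up to $\fs_N$. The constants below do not depend on
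$N$.

The enthalpy $H=c^2/(\gamma-1)$ satisfies $\nabla H=c\nabla r$ and
$(\partial_t+\vu\cdot\nabla)H=-c^2\Div\vu$. Let
$\cM_\la(t)=\sum_k\int_0^{t\wedge\fs_N}P_\la\mathbf F_k\,\D W_k$ for $\la\ge2$; its
oscillation is measured in $L^\infty$. Take an interval
$I=[t_0,t_0+1/\la]\subset[0,\fs_N]$ and put
$\tilde\vu=\vu_\la-\cM_\la+\cM_\la(t_0)$. Since $\vu$ and $H$ are bounded, we have on
$I$, uniformly in $x$,
\begin{align*}
|(\partial_t+\vu\cdot\nabla)\nabla H_\la|&\lesssim\la\|\nabla\vu\|_\infty,\\
|(\partial_t+\vu\cdot\nabla)\tilde\vu+\nabla H_\la|+\la|\tilde\vu|
&\lesssim\|\nabla\vu\|_\infty+\la\osc_I\cM_\la .
\end{align*}
In the first line, the commutator $[\vu\cdot\nabla,\nabla P_\la]H$ is estimated by
moving the derivative from $H$ to the kernel and to $\vu$.

Follow a particle path and average over $I$ against a smooth bump of mass one. After an
integration by parts in time, the second line bounds the average of $\nabla H_\la$. The
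first line bounds its oscillation along the path. Together they give
\[
\sup_I\|\nabla H_\la\|_\infty\lesssim\la\int_I\|\nabla\vu\|_\infty\dt
+\la\osc_I\cM_\la .
\]
An interval $I'\subset[0,\fs_N]$ of length at least $1/\la$ is a union of such
intervals $I$, overlapping at most twice. Hence
\begin{equation}\label{freq}
\|\nabla H_\la\|_{L^2(I';L^\infty)}\lesssim\|\nabla\vu\|_{L^2(I';L^\infty)}+O_\la,
\qquad O_\la^2=\la\sum_{i\ge0}\big(\osc_{[i/\la,(i+2)/\la]}\cM_\la\big)^2 .
\end{equation}

To estimate $O_\la$, note that
\[
\int U\cdot\cB(U)\dx=\int\Big(\frac{\gamma-1}4r^2-\frac12|U|^2\Big)\Div\vu\dx .
\]
So Lemma \ref{lem:gron} gives $\E\sup_{t\le\fs_N}\|U\|_2^2\le C$. Interpolation between
$L^2$ and $L^\infty$ gives
$\|P_\la\mathbb F(U)\|_q\lesssim\la^{-1+2/q}(A+\|U\|_2)$. We use Bernstein's inequality
and the Burkholder--Davis--Gundy inequality in $L^q$, with $q=4n+8$. This yields
\begin{equation}\label{osc}
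\E O_\la^2\lesssim\la^{1+2n/q}\,\E\int_0^{\fs_N}\|P_\la\mathbb F(U)\|_q^2\dt
\lesssim\la^{-1/2}N^2 .
\end{equation}

\emph{Step 3: the blow-up criterion.} Proposition \ref{prop:str} with $\Lambda=\infty$
gives $\E\int_0^{\fs_N}\|r\|^2_{C^{1+\delta}}\dt\le Ce^{CN}$. The same holds for $H$,
which is a quadratic polynomial in the bounded function $r$. Hence there is an integer
$C_1$ such that
\[
\E\sum_{\la>2^{C_1N}}\|\nabla H_\la\|_{L^2(0,\fs_N;L^\infty)}\le C .
\]
Fix a dyadic $\la_0$. Let $Z_N$ be the last sum plus $\sum_{\la>\la_0}O_\la$. By
\eqref{osc}, $\E Z_N\lesssim1+\la_0^{-1/4}N$. By Fatou's lemma, $Z=\liminf Z_N/N$
satisfies $\E Z\lesssim\la_0^{-1/4}$.

Put $t_0=\fr-2/\la_0$ and consider the event $\Omega_*\cap[t_0>0]$. There $\fs_N<\fr$
and $\fs_N\uparrow\fr$. For large $N$ we may apply \eqref{freq} on $[t_0,\fs_N]$ to the
at most $C_1N$ frequencies $\la_0<\la\le2^{C_1N}$. We obtain
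\[
N\le\|\nabla U\|_{L^2(0,t_0;L^\infty)}
+C\big(K+\la_0+N\|\nabla\vu\|_{L^2(t_0,\fr;L^\infty)}+Z_N\big).
\]
The first term on the right is finite. Dividing by $N$ and letting $N\to\infty$ gives
\[
1\le C\big(\|\nabla\vu\|_{L^2(t_0,\fr;L^\infty)}+Z\big)
\quad\text{on }\Omega_*\cap[t_0>0].
\]
As $\la_0\to\infty$ the right-hand side tends to zero in probability, and
$\p[t_0>0]\to1$. Hence $\p(\Omega_*)=0$. Since $K$ was arbitrary, \eqref{blow} follows,
and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:sharp}}

In $\mathcal O$ the stochastic integral vanishes. Almost every path of a solution
therefore satisfies $\partial_tU+\cB(U)=0$ there. We construct data for which this
equation has no bounded continuous solution on $[0,t_0]\times\mathcal O$ with
$\nabla U\in L^1(0,t_0;L^\infty)$, for any $t_0>0$. After rescaling $t$ and $U$ we may
assume $\overline c=1$.

\subsection{A trapped sound wave}

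Write $x=(x_1,x')$. For large $\la$ let $\ell$ and $\tau$ be as in \eqref{scales}. If
$n=1$, the variable $x'$ is absent and $V=0$ below. For $n\le3$, \eqref{why} and
$s_1=\frac32$ give
\begin{equation}\label{size}
\la^{-3/2}\ell^{(n-1)/2}=\la^{-s_n}.
\end{equation}
Fix a real function $0\ne\zeta\in C_c^\infty(1,2)$ and define
\begin{align*}
V(x')&=\frac{|x'|^2}{2\tau^2}\,\chi\Big(\frac{x'}{\ell\log\la}\Big),\\
\phi(t,x)&=\la^{-2}\re\int\zeta(k)\exp\Big(ik\la(x_1-t)-\frac{i(n-1)t}{2\tau}
-\frac{k|x'|^2}{2\ell^2}\Big)\D k .
\end{align*}
The shear flow $(0,Ve_1)$ is a steady solution. Since $\ell^2/\tau^2=\ell^\sigma$,
scaling shows that
\begin{equation}\label{Vsize}
\|V\|_{C^\kappa}+\ell^{-(n-1)/2}\|V\|_{W^{\kappa,2}(\R^{n-1})}
\lesssim\ell^{\sigma-\kappa}(\log\la)^C\qquad(\kappa\ge0).
\end{equation}

Put $\mathcal D=\partial_t+V\partial_1$ and $\Xi=(-\mathcal D\phi,\nabla\phi)$. The
function $\la^2\phi$ is a Schwartz function of $(\la(x_1-t),x'/\ell)$, uniformly in
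$t$, and each derivative costs at most a factor $O(\la)$. By \eqref{size},
\begin{equation}\label{Xi}
\la\|\Xi\|_\infty+\|\nabla\Xi\|_\infty\lesssim1,\qquad
\la\|\phi\|_{\kappa,2}+\|\Xi\|_{\kappa,2}\lesssim\la^{\kappa-s_n}\qquad(\kappa\ge0).
\end{equation}

Let $Q_t=[t,t+1/\la]\times[0,\ell]^{n-1}$. There is $\kappa_0>0$, independent of $t$
and $\la$, such that
\begin{equation}\label{lower}
\|\partial_1\phi(t,\cdot+e_1/\la)-\partial_1\phi(t,\cdot)\|_{L^2(Q_t)}
\ge\kappa_0\la^{-s_n}.
\end{equation}
Indeed, after rescaling this concerns the $L^2$ norm on the unit cube of
\[
y\mapsto\re\Big(e^{i\theta}\int ik(e^{ik}-1)\zeta(k)\,e^{iky_1-k|y'|^2/2}\,\D k\Big),
\qquad\theta\in[0,2\pi].
\]
This function is real analytic, and its Fourier transform in $y_1$ is not zero. Its
norm is therefore positive, and it depends continuously on $\theta$.

\subsection{Estimating the remainder}

For $K\ge1$ let $\tilde U=(0,Ve_1)+K\Xi$. A direct computation gives
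\[
\partial_t\tilde U+\cB(\tilde U)
=K\big(\Delta\phi-\mathcal D^2\phi,\ (\nabla\phi\cdot\nabla V)e_1
-\partial_1\phi\,\nabla V\big)+O\big(K^2|\Xi||\nabla\Xi|\big).
\]
Put $\mathsf e=\frac{n-1}{2\tau}-k\la V$. On the integrand of $\phi$, the operator
$\mathcal D$ acts as multiplication by $-i(k\la+\mathsf e)$. For
$|x'|\le\ell\log\la$, the Laplacian acts as multiplication by
$-k^2\la^2-2k\la\mathsf e$. In this region $\Delta-\mathcal D^2$ thus acts as
multiplication by
\[
\mathsf e^2\lesssim\tau^{-2}(1+|x'|/\ell)^4\le\la(1+|x'|/\ell)^4 .
\]
Outside this region the Gaussian factor is smaller than any power of $1/\la$. Moreover,
$|\nabla V|\le1$ for large $\la$, since $\sigma>1$. With \eqref{Xi} we arrive at
\begin{equation}\label{resid}
\|\partial_t\tilde U+\cB(\tilde U)\|_2\le CK^2\la^{-s_n},\qquad
\|\nabla\tilde U\|_\infty\le CK,
\end{equation}
where $C$ is independent of $t$, $K$ and $\la$.

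\subsection{Conclusion}

Choose disjoint balls $B(x_j,2\rho_j)\subset\mathcal O$ with $1\ge\rho_j\to0$. Put
$\chi_j=\chi((\cdot-x_j)/\rho_j)$ and $K_j=\rho_j^{-2}$. Let $V_j$, $\mathcal D_j$,
$\phi_j$ and $\tilde U_j$ be the objects above with $K=K_j$ and $\la=\la_j$, translated
by $x_j$. Define
\[
U_0=\sum_j\Big(-K_j\chi_j\,(\mathcal D_j\phi_j)(0),\ \
\chi_jV_je_1+K_j\nabla\big(\chi_j\phi_j(0)\big)\Big).
\]
By \eqref{Vsize} and \eqref{Xi}, the $j$th term tends to zero in
$W^{s_n-1/j,2}\cap L^\infty$ as $\la_j\to\infty$. Its curl is that of $\chi_jV_je_1$.
This tends to zero in $C^{1/8}$, because $\sigma>\frac98$ for $n=2,3$. We choose
$\la_j$ so large that these norms are at most $2^{-j}/\gamma$ and that the sides of the
corresponding box $Q_t$ are at most $\rho_j^2$. The initial speed of sound is then at
least $\frac12$, and $U_0$ defines a datum with the regularity stated in Theorem
\ref{thm:sharp}.

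Suppose that $U$ is a solution on $[0,t_0]\times\mathcal O$ as described at the
beginning of this section. Let $C_*=\sup(|\vu|+|c|)$ and $B_t=B(x_j,\rho_j-C_*t)$. Fix
$\eta\in(0,1]$ and put $t_j=\eta/K_j$. For large $j$ we have $t_j\le t_0$ and
$\int_0^{t_j}\|\nabla U\|_\infty\dt\le1$. Also, for $t\le t_j$, the ball $B_t$ contains
$x_j+Q_t$ and its translate by $e_1/\la_j$.

The difference $U-\tilde U_j$ vanishes on $B_0$ at time zero. We integrate \eqref{flux}
over the shrinking balls $B_t$. The boundary terms have a favourable sign by the choice
of $C_*$. Gronwall's lemma and \eqref{resid} give
\[
\|(U-\tilde U_j)(t)\|_{L^2(B_t)}\le CtK_j^2\la_j^{-s_n}\le C\eta K_j\la_j^{-s_n},
\qquad t\le t_j,
\]
where $C$ is independent of $j$ and $\eta$. The shear $V_j$ does not depend on $x_1$.
Hence \eqref{size} and \eqref{lower} imply
\[
\la_j^{-s_n}\|\nabla\vu(t)\|_\infty
\ge\|u_1(t,\cdot+e_1/\la_j)-u_1(t,\cdot)\|_{L^2(x_j+Q_t)}
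\ge(\kappa_0-2C\eta)K_j\la_j^{-s_n}.
\]
We choose $\eta\le\kappa_0/(4C)$. Then
$\int_0^{t_j}\|\nabla\vu\|_\infty\dt\ge\kappa_0\eta/2$ for all large $j$. Since
$t_j\to0$, this contradicts $\nabla\vu\in L^1(0,t_0;L^\infty)$. \qed

\end{document}
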